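# Cyclic tensor products beyond simple finite-dimensional factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernandez proved that a tensor product of simple finite-dimensional modules over a quantum affine algebra is cyclic if all its ordered pairs are. In untwisted type, we extend this theorem to infinite-dimensional simple modules in category $\mathcal O$. Independently of his theorem, we give a $q$-character test for cyclicity, and prove the pairwise criterion for products of real simple modules with two arbitrary, possibly reducible, cyclic modules. A counterexample shows that "two" is optimal.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin nodes $I$. Let $U=U_q(L\mathfrak g)$, where $q\in\mathbb C^\times$ is not a root of unity. Finite-dimensional modules are of type 1. A module is *cyclic* if it is generated by a highest $\ell$-weight vector. A module is *real* if it and its tensor square are simple.

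### Known results

Cyclicity conditions for products of fundamental and Kirillov–Reshetikhin modules go back to [C, K, VV]. The general result is the following, which strengthens the analogous statement for simplicity in [H1].

**Theorem H** (Hernandez [H2]). *If $S_1,\dots,S_k$ are simple and finite-dimensional, and $S_i\otimes S_j$ is cyclic for all $i<j$, then $S_1\otimes\cdots\otimes S_k$ is cyclic.*

Moura and Silva [MS, Theorem 4.1.5] proved the converse. Gurevich and Mínguez [GM] proved a $p$-adic analogue for irreducible representations, all but two of them real.

For two simple modules, one of them real, cyclicity is equivalent to regularity of the normalized $R$-matrix, by [KKKO]. Cao, Fujita and Murakami [CFM] bound its pole order from below using $q$-characters, with equality when one of the two simple modules is a cluster monomial. For Yangians and shifted Yangians there are sufficient conditions [GW], and criteria for products with prefundamental modules [HZ, KLLPW].

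### New results

Let $U_q(\mathfrak b)\subset U$ be the Borel subalgebra. The simple objects $L(\Psi)$ of its category $\mathcal O$ are indexed by $I$-tuples $\Psi$ of rational functions of $u$ that are regular and nonzero at $0$ [HJ].

**Theorem 1.** *Suppose $\Psi_1,\dots,\Psi_k$ are regular at $u=\infty$. Then $L(\Psi_1)\otimes\cdots\otimes L(\Psi_k)$ is cyclic if and only if $L(\Psi_i)\otimes L(\Psi_j)$ is cyclic for all $i<j$. The same holds with "simple" in place of "cyclic".*

This contains the untwisted case of Theorem H. It also covers all simple $U$-modules in the category $\hat{\mathcal O}$ of [MY], and the negative prefundamental modules.

The remaining results concern finite-dimensional cyclic modules, **not assumed simple**. Call elements of $\mathcal V=I\times\mathbb C^\times$ *vertices*. For $d\in\mathbb N\mathcal V$, put $A^d=\prod A_{i,a}^{d_{i,a}}$. Write $\psi_M$ for the highest $\ell$-weight of $M$, and set
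$$S(M)=\{d:\psi_MA^{-d}\text{ occurs in }\chi_q(M)\},\qquad Q(M)=\{d:\psi_M^{-1}A^{d}\text{ occurs in }\chi_q(M^*)\}.$$
Let $p_\psi(i,a)$ be the order of the pole of $\psi_i(u)$ at $u=a^{-1}$, counted negatively for a zero. Extend $p_\psi$ linearly, and put $p_M=p_{\psi_M}$. For $\psi=\prod Y_{i,a}^{n_{i,a}}$ we have $p_\psi(i,a)=n_{i,aq_i^{-1}}-n_{i,aq_i}$.

**Theorem 2.** *Let $M,N,M_1,\dots,M_k$ be finite-dimensional cyclic modules.*

1. *If $S(M_i)\cap Q(M_j)=\{0\}$ for all $i<j$, then $M_1\otimes\cdots\otimes M_k$ is cyclic.*
2. *If $M$ or $N$ is real, the following are equivalent:*
   - *(a) $M\otimes N$ is cyclic;*
   - *(b) the normalized $R$-matrix $R_{M,N}(z)$ is regular at $z=1$;*
   - *(c) $p_N\ge0$ on $S(M)$ and $p_M\le 0$ on $Q(N)$;*
   - *(d) $S(M)\cap Q(N)=\{0\}$.*
3. *A simple module $M$ is real if and only if the constant term of $\chi_q(M)\chi_q(M^*)$ is $1$.*

**Theorem 3.** *Let $M_1,\dots,M_k$ be finite-dimensional cyclic modules, and let $J$ be the set of $j$ for which $M_j$ is not real. Then $M_1\otimes\cdots\otimes M_k$ is cyclic if and only if*

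- *the ordered product $\bigotimes_{j\in J}M_j$ is cyclic, and*
- *$S(M_i)\cap Q(M_j)=\{0\}$ whenever $i<j$ are not both in $J$.*

*In particular, if $|J|\le2$, the product is cyclic if and only if all $M_i\otimes M_j$ with $i<j$ are cyclic.*

**Theorem 4.** *For $\mathfrak g=\mathfrak{sl}_6$ there are finite-dimensional modules $M,X,Y$, with $M,X$ simple and $Y$ cyclic, such that $M\otimes X$, $M\otimes Y$ and $X\otimes Y$ are cyclic but $M\otimes X\otimes Y$ is not.*

Thus the bound $|J|\le 2$ is sharp, and simplicity cannot be dropped from Theorem H even for one factor.

**Dependence on Theorem H.** Theorem H and [H1] are used only for the "if" directions of Theorem 1, as published results. I do not reprove them. I have isolated this use because I could not verify one step in the arXiv version of [H2, §4.2], where a sum of two saturated sublattices is treated as saturated. Theorems 2–4 are independent of both results. So is the cyclicity statement of Theorem 1 when all but two factors are real.

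## 2. Preliminaries

We use the Drinfeld generators $x^\pm_{i,n}$, $h_{i,n}$, $\phi_i^\pm(u)$ and the decompositions $U=U^-U^0U^+=U^+U^0U^-$. Put $B_{ij}=(\alpha_i,\alpha_j)$ and $q_i=q^{B_{ii}/2}$. As $\ell$-weights,
$$(Y_{i,a})_j=\Big(q_i\frac{1-aq_i^{-1}u}{1-aq_iu}\Big)^{\delta_{ij}},\qquad (A_{i,a})_j=q^{B_{ij}}\frac{1-q^{-B_{ij}}au}{1-q^{B_{ij}}au}.$$
The $A_{i,a}$ are multiplicatively independent, and $q$-characters are multiplicative [FR, HJ]. An $\ell$-weight space always means a generalized eigenspace. Put
$$x_i^+(u)=\sum_{n\ge0}x^+_{i,n}u^n,\qquad x_i^-(u)=\sum_{n>0}x^-_{i,n}u^n,\qquad \phi_i(u)=\phi_i^+(u).$$
We use two standard facts.

**(P1)** [MY, Proposition 3.8; Y]. On a $U$-module with finite-dimensional weight spaces, these series are rational on each weight space. The operator $x^\pm_{i,n}$ is a sum over $a$ of components that multiply $\ell$-weights by $A_{i,a}^{\pm1}$. The $(i,a)$-component is $a^n$ times a polynomial in $n$. It corresponds to the principal part of $x_i^\pm(u)$ at $u=a^{-1}$.

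Indeed, $\operatorname{ad}h_{j,m}$ acts on the $x^\pm_{i,n}$ as a multiple of the $m$-th power of the shift $n\mapsto n+1$. One decomposes according to the eigenvalues $a$ of this shift.

**(P2)** [D, §7; see also C, Z]. We use the coproduct of [H2]. Let $U_\beta$ denote the root lattice grading. Then
$$\begin{aligned}
\Delta\phi_i(u)&\equiv\phi_i(u)\otimes\phi_i(u)&&\bmod \textstyle\sum_{\beta>0}U_{-\beta}\otimes U_\beta,\\
\Delta x_i^-(u)&\equiv1\otimes x_i^-(u)+x_i^-(u)\otimes\phi_i(u)&&\bmod \textstyle\sum_{\beta>0}U_{-\beta-\alpha_i}\otimes U_\beta,\\
\Delta x_i^+(u)&\equiv x_i^+(u)\otimes1+\phi_i(u)\otimes x_i^+(u)&&\bmod \textstyle\sum_{\beta>0}U_{-\beta}\otimes U_{\beta+\alpha_i}.
\end{aligned}$$
Also $\Delta F\in1\otimes F+\sum_{\beta>0}U_{-\beta}\otimes U$ for all $F\in U^-$.

Call a module $P$ *pointed* if it has a greatest weight whose weight space is a line $\mathbb C\omega_P$. Let $\psi_P$ be the $\ell$-weight of $\omega_P$, and $\omega_P^*$ the corresponding coordinate functional. Write $P[d]$ for the $\ell$-weight space of $\psi_PA^{-d}$. For any module $W$, (P2) shows:

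- $w\mapsto w\otimes\omega_P$ intertwines $\psi_{P,i}(u)\phi_i(u)$ with $\phi_i(u)$, so it multiplies $\ell$-weights by $\psi_P$;
- $\operatorname{pr}_P=\omega_P^*\otimes1:P\otimes W\to W$ is $U^-$-linear and satisfies $\operatorname{pr}_P\phi_i(u)=\psi_{P,i}(u)\phi_i(u)\operatorname{pr}_P$.

Duals are defined by the antipode, so that $N^*\otimes N\to\mathbb C$ and $\mathbb C\to N\otimes N^*$ are module maps. Let $N$ be finite-dimensional and cyclic. Evaluating on $\omega_N^*\otimes\omega_N$ shows that $\omega_N^*$ has $\ell$-weight $\psi_N^{-1}$. Every nonzero submodule of $N^*$ contains $\omega_N^*$. Since $U=U^+U^0U^-$, every nonzero weight vector is therefore carried to $\omega_N^*$ by $U^-$. Hence the $\ell$-weights of $N^*$ have the form $\psi_N^{-1}A^d$ with $d\in\mathbb N\mathcal V$. For duals, $N^*[d]$ denotes this $\ell$-weight space.

All modules are finite-dimensional, except in Section 6.

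## 3. Obstructions to cyclicity

Put $\mathfrak nW=\sum_{i,n}x^-_{i,n}W$. If $W$ is a tensor product of cyclic modules, an *obstruction* of $W$ is a $d\neq0$ with $W[d]\not\subset\mathfrak nW$. By induction on weights, $W$ is cyclic exactly when it has no obstruction.

Part (b) below adapts the classical adjunction argument of [PRV].

**Lemma 3.1.** *Let $M$ and $N$ be cyclic.*

*(a) If $K\subset M$ is $U^0$-stable and $K\otimes N$ is $U^-$-stable, then $K\otimes N=K\otimes\omega_N+\mathfrak n(K\otimes N)$.*

*(b) Every obstruction $d$ of $M\otimes N$ lies in $S(M)\cap Q(N)$. Moreover, some $U^-$-linear map $M\to N^*$ sends $\omega_M$ to a nonzero vector of $N^*[d]$.*

*Proof.* (a) We have $N=\mathbb C\omega_N+\mathfrak nN$. Let $w\in K$ be a weight vector and $y\in N$. The difference $w\otimes x^-_{i,n}y-x^-_{i,n}(w\otimes y)$ lies in $K\otimes N$. By (P2), its first tensor factors have weights below that of $w$. Induction on the weight of $w$ proves (a).

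(b) Taking $K=M$ in (a) gives $d\in S(M)$.

Choose a nonzero $U^0$-eigenfunctional $\lambda$ on $M\otimes N$ that is supported on $(M\otimes N)[d]$ and kills $\mathfrak n(M\otimes N)$. Let $P$ be the quotient of $M\otimes N$ by $\{w:\lambda(Uw)=0\}$. Since $\lambda(Uw)=\lambda(U^+w)$, the module $P$ is pointed, with $\omega_P^*=\lambda$ and $\psi_P=\psi_M\psi_NA^{-d}$.

The quotient map gives a module map $M\to P\otimes N^*$. Its composite with $\operatorname{pr}_P$ is $w\mapsto\lambda(w\otimes\cdot)$. This composite is nonzero and $U^-$-linear, so it is nonzero on $\omega_M$. The image of $\omega_M$ has $\ell$-weight $\psi_M/\psi_P=\psi_N^{-1}A^d$. ∎

Applying (b) to two bracketings gives the following.

**Corollary 3.2.** *Let $M_1,\dots,M_k$ be cyclic. If $M_1\otimes\cdots\otimes M_{k-1}$ and $M_2\otimes\cdots\otimes M_k$ are cyclic, every obstruction of $M_1\otimes\cdots\otimes M_k$ lies in $S(M_1)\cap Q(M_k)$.*

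Theorem 2(1) follows by induction on $k$.

## 4. Proof of Theorem 2(2) and 2(3)

Let $M,N$ be cyclic, and let $N_z$ be the spectral shift with $\psi_{N_z}(u)=\psi_N(zu)$. The universal $R$-matrix gives an intertwiner
$$R(z)=R_{M,N}(z):M\otimes N_z\to N_z\otimes M,\qquad \omega_M\otimes\omega_N\mapsto\omega_N\otimes\omega_M,$$
with formal series coefficients. It is unique and rational, because $M\otimes N_z$ is cyclic for generic $z$ by Theorem 2(1).

If $M\otimes N$ is cyclic, then $R(z)$ is regular at $1$. To see this, choose $F_j\in U$ such that the $F_j(\omega_M\otimes\omega_N)$ form a basis at $z=1$. Their images $F_j(\omega_N\otimes\omega_M)$ are regular there.

Define operators on $M$ and on $N$ by
$$T(z)w=(\omega_N^*\otimes1)R(z)(w\otimes\omega_N),\qquad T'(z)y=(1\otimes\omega_M^*)R(z)(\omega_M\otimes y).$$
The next lemma extends the computation of diagonal entries of $R$-matrices in [FM] to cyclic modules.

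**Lemma 4.1.** *The operator $T(z)$ preserves $M[d]$, and has a single eigenvalue there, which vanishes to order $p_N(d)$ at $z=1$. The transpose of $T'(z)$ preserves $N^*[d]$, and has a single eigenvalue there, which vanishes to order $-p_M(d)$.*

*Proof.* Consider any module map $R:W\otimes P\to P\otimes W$ with $P$ pointed. Put $\rho=\operatorname{pr}_PR$ and $Tw=\rho(w\otimes\omega_P)$. Then $T$ preserves $\ell$-weight spaces. By (P2) and the $U^-$-linearity of $\rho$,
$$x_i^-(u)Tw-\psi_{P,i}(u)\,Tx_i^-(u)w=\rho\big(w\otimes x_i^-(u)\omega_P\big).$$
Suppose that at each pole $a^{-1}$ of $x_i^-(u)$ on $W$, the vector $x_i^-(u)\omega_P$ is regular, and $\psi_{P,i}$ is regular and nonzero. This holds after a generic relative spectral shift.

Take the block of $x_i^-(u)$ from the generalized $\tau$-eigenspace of $T$ to the generalized $\tau'$-eigenspace. If it has a pole at $a^{-1}$ with leading coefficient $C$, then $CT=\psi_{P,i}(a^{-1})TC$. Hence $\tau'=\tau/\psi_{P,i}(a^{-1})$. So the $(i,a)$-component of $x^-_{i,n}$ divides eigenvalues of $T$ by $\psi_{P,i}(a^{-1})$.

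First take $W=M$ and $P=N_z$. Since $T(z)$ fixes $\omega_M$ and $M=U^-\omega_M$, its only eigenvalue on $M[d]$ is $\prod\psi_{N,i}(z/a)^{-d_{i,a}}$.

Next take $W=(N_z)^*$, $P=M$, and the module map obtained from $R(z)$ by transposing in $N_z$. Now $T$ is the transpose of $T'(z)$. It fixes $\omega_N^*$, to which $U^-$ carries every nonzero weight vector. So its only eigenvalue on $N^*[d]$ is $\prod\psi_{M,i}(1/(az))^{d_{i,a}}$. ∎

**Corollary 4.2.** *If $X$ is real, then $p_X>0$ on $S(X)\setminus\{0\}$ and $p_X<0$ on $Q(X)\setminus\{0\}$.*

*Proof.* The map $R_{X,X}(1)$ fixes the generator of $X\otimes X$, so it is the identity. Thus $T(1)$ and $T'(1)$ both equal the projection onto $\mathbb C\omega_X$. Apply Lemma 4.1. ∎

*Proof of Theorem 2(2).* We showed (a)⇒(b) above. Lemma 4.1 gives (b)⇒(c), Corollary 4.2 gives (c)⇒(d), and Lemma 3.1 gives (d)⇒(a). ∎

The implications (a)⇒(b)⇒(c) do not use reality.

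*Proof of Theorem 2(3).* The constant term equals $\sum_d\dim M[d]\dim M^*[d]$. It is $1$ exactly when $S(M)\cap Q(M)=\{0\}$. This holds for real $M$ by part (2).

Conversely, this condition makes $M\otimes M$ cyclic. A product of two simple modules that is cyclic in both orders is simple [MS, §4.1], so $M$ is real. ∎

## 5. Proof of Theorem 3

**Lemma 5.1.** *If a tensor product of cyclic modules is cyclic, so is every ordered subproduct.*

*Proof.* If $W\otimes W'$ is cyclic, so are $W$ and $W'$, because $U\omega_W\otimes U\omega_{W'}$ is a submodule. It remains to delete $X$ from a cyclic product $M\otimes X\otimes Y$.

Since $M\otimes X$ is cyclic, we have a $U^-$-linear surjection
$$\rho=\operatorname{pr}_XR_{M,X}(1):M\otimes X\to M.\tag{5.1}$$
The surjection $\rho\otimes1$ is the composite of $R_{M,X}(1)\otimes1$ with $\operatorname{pr}_X:X\otimes(M\otimes Y)\to M\otimes Y$. It is therefore $U^-$-linear too, and $M\otimes Y$ is cyclic. ∎

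The conditions of Theorem 3 are necessary by Lemma 5.1 and Theorem 2(2).

For sufficiency, use induction on $k$. We may assume that $k\ge2$ and that some factor is real. The hypotheses pass to subproducts by Lemma 5.1, so all proper subproducts are cyclic.

Suppose $d$ is an obstruction of the full product. By Corollary 3.2, $d\in S(M_1)\cap Q(M_k)$, so $1,k\in J$. We can therefore write the product as $M\otimes X\otimes Y$, where $X$ is a real factor and $M,Y$ are nonempty products.

Both $M\otimes X$ and $X\otimes Y$ are cyclic. Lemma 3.1 gives $d\in S(M)\cap Q(Y)$. The implication (a)⇒(c) gives $p_X\ge0$ on $S(M)$ and $p_X\le0$ on $Q(Y)$. Hence $p_X(d)=0$.

If $d=d'+d''$ with $d'\in S(M)$ and $d''\in S(X)$, Corollary 4.2 now forces $d''=0$. Thus $\dim(M\otimes X)[d]=\dim M[d]$, and the kernel $K$ of (5.1) has no component in $(M\otimes X)[d]$.

The sequence
$$0\to K\otimes Y\to M\otimes X\otimes Y\xrightarrow{\ \rho\otimes1\ }M\otimes Y\to0$$
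is exact, $U^-$-linear and compatible with the gradings by $d$. The $d$-component of $K\otimes Y$ lies in $\mathfrak n(K\otimes Y)$ by Lemma 3.1(a). The $d$-component of $M\otimes Y$ lies in $\mathfrak n(M\otimes Y)$ by cyclicity. So $d$ is not an obstruction, a contradiction.

The last assertion of the theorem follows from Theorem 2(2). ∎

## 6. Proof of Theorem 1

We replace the infinite-dimensional modules by finite-dimensional ones that behave identically on a large finite set of vertices. The replacements will have no obstructions outside that set.

### Windows

A *window* is a set $\Omega=\{c_sq^l:|l|\le n\}$, where the finitely many $c_s\in\mathbb C^\times$ are distinct modulo $q^{\mathbb Z}$. Its *interior* is
$$\Sigma=\{(i,a):aq_i^{-1},aq_i\in\Omega\}.$$
Every finite set of vertices lies in some interior. An *$\Omega$-monomial* is a dominant monomial in the $Y_{i,b}$ with $b\in\Omega$.

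**Lemma 6.1.** *(a) Every function $\Sigma\to\mathbb Z$ is the restriction of $p_m$ for some $\Omega$-monomial $m$.*

*(b) For $\Omega$-monomials $m,m'$, we have $S(L(m))\cap Q(L(m'))\subset\mathbb N\Sigma$.*

*Proof.* (a) Solve $n_{i,aq_i^{-1}}-n_{i,aq_i}=p(i,a)$ along each $q_i^2$-progression in $\Omega$, starting from a large value.

(b) By [FM, §6], the $q$-character of $L(Y_{i,b})$ involves only variables $Y_{j,bq^l}$ with $l\ge0$. That of its dual involves only those with $l\le0$. Simple modules are subquotients of the corresponding products of fundamental modules. Hence, for $d$ in the intersection, $A^d$ involves only variables with parameters in $\Omega$.

In $A_{i,a}$, the variables with positive exponent are $Y_{i,aq_i^{\pm1}}$. All its other variables have parameters strictly between these two, in the order given by powers of $q$. So in each $q^{\mathbb Z}$-coset, the smallest $aq_i^{-1}$ and the largest $aq_i$ over the support of $d$ survive in $A^d$. Both therefore lie in $\Omega$. ∎

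### Locality

By [HJ, §2], $U_q(\mathfrak b)$ has a triangular decomposition, and its positive part is generated by the coefficients of the $x_i^+(u)$. The argument for (P1) applies to $x_i^+(u)$ in $\mathcal O$, provided we also allow $a=0$. Here $A_{i,0}=(q^{B_{ij}})_j$, and the $A_{i,a}$ remain independent.

The positive part carries every nonzero weight vector of $L(\Psi)$ to the highest vector. So all $\ell$-weights of $L(\Psi)$ have the form $\Psi A^{-d}$, with $d\in\mathbb N(I\times\mathbb C)$.

If $\Psi$ is regular at $\infty$, no $A_{i,0}$ occurs. Indeed, $L(\Psi)$ is then a subquotient of a product of a one-dimensional module, a simple $U$-module with finite-dimensional weight spaces, and negative prefundamental modules. The second factor exists by [MY, Theorem 3.6], whose proof needs only that $q$ is not a root of unity, and (P1) applies to it. The normalized $q$-characters of the last factors are limits of those of finite-dimensional modules [HJ, §6].

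Fix a window with interior $\Sigma$. Call a rational $\ell$-weight $\chi$ *invisible* if $p_\chi=0$ on $\Sigma$.

**Lemma 6.2.** *If $\chi$ is invisible, then $\dim L(\chi\Psi)[d]=\dim L(\Psi)[d]$ for all rational $\Psi$ and all $d\in\mathbb N\Sigma$.*

*Proof.* First take $\Psi=1$. If $L(\chi)[d]\neq0$ with $0\ne d\in\mathbb N\Sigma$, applying raising operators gives $L(\chi)[v]\neq0$ for some $v=(i,a)\in\Sigma$. So $x_i^+(u)$ has a pole at $a^{-1}$ on the span of the vectors $x^-_{i,n}\omega$, $n>0$. But
$$(q_i-q_i^{-1})\,x_i^+(u)x^-_{i,n}\omega=\sum_{l\ge0}\chi_{i,n+l}u^l\,\omega$$
is regular there, a contradiction.

In general, $L(\chi\Psi)$ is a subquotient of $L(\chi)\otimes L(\Psi)$, which gives "$\le$". Using $\chi^{-1}$ gives the reverse inequality. ∎

Call a pointed module $W$ *$\Sigma$-cyclic* if $W[d]\subset U_q(\mathfrak b)\omega_W$ for all $d\in\mathbb N\Sigma$.

**Proposition 6.3.** *Choose $\Omega$-monomials $m_j$ with $p_{m_j}=p_{\Psi_j}$ on $\Sigma$. Then $\bigotimes_jL(\Psi_j)$ is $\Sigma$-cyclic if and only if $\bigotimes_jL(m_j)$ is cyclic.*

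*Proof.* Call a module map a *$\Sigma$-isomorphism* if it preserves highest vectors and is bijective on the $d$-components for $d\in\mathbb N\Sigma$. Such maps preserve and reflect $\Sigma$-cyclicity.

All modules considered here have their $\ell$-weights in the cone below the highest one. Hence tensoring a $\Sigma$-isomorphism with a simple module, on either side, gives a $\Sigma$-isomorphism. This follows from multiplicativity of $q$-characters, applied to the kernel and cokernel.

Let $\chi$ be invisible, and let $W$ be $L(\chi)\otimes L(\Psi)$ or $L(\Psi)\otimes L(\chi)$. By Lemma 6.2, both maps in
$$L(\chi\Psi)\twoheadleftarrow U_q(\mathfrak b)\omega_W\hookrightarrow W$$
are $\Sigma$-isomorphisms. So invisible factors can be split off and moved past simple factors. Consequently a chain of $\Sigma$-isomorphisms links $\bigotimes L(\Psi_j)$ to $P\otimes V$, where
$$P=\bigotimes L(\Psi_j/m_j),\qquad V=\bigotimes L(m_j).$$
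The surjection $\operatorname{pr}_P:P\otimes V\to V$ is linear over $U^-\cap U_q(\mathfrak b)$. By Lemma 6.2 it is bijective on the $d$-components for $d\in\mathbb N\Sigma$. Hence $\bigotimes L(\Psi_j)$ is $\Sigma$-cyclic if and only if $V$ is.

By (P1), $U$ and $U_q(\mathfrak b)$ have the same submodules in $V$. So if $V$ is cyclic, it is $\Sigma$-cyclic.

Conversely, suppose $V$ is $\Sigma$-cyclic. Its consecutive subproducts are $\Sigma$-cyclic, by the first argument of Lemma 5.1 and multiplicativity. By induction on the number of factors, the proper ones are cyclic. Corollary 3.2 and Lemma 6.1(b) place every obstruction of $V$ in $\mathbb N\Sigma$, where there is none. So $V$ is cyclic. ∎

*Proof of Theorem 1.* Since no $A_{i,0}$ occurs, a product of the $L(\Psi_j)$ is cyclic exactly when it is $\Sigma$-cyclic for every window. Apply Proposition 6.3 to the full product and to each pair, with the same $m_j$. The "only if" direction then follows from Lemma 5.1, and the "if" direction from Theorem H.

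If $L(\Psi_j)$ is real, then $L(m_j)^{\otimes2}$ is cyclic by Proposition 6.3, so $L(m_j)$ is real. When all but two factors are real, Theorem 3 can therefore replace Theorem H.

Simplicity of a product is detected by its character, so it does not depend on the order. It thus passes to pairs. Conversely, suppose all pairs are simple. The pairs $L(m_i)\otimes L(m_j)$ are then cyclic in both orders, hence simple. By [H1], $\bigotimes L(m_j)=L(\prod m_j)$. Lemma 6.2 now shows that $\bigotimes L(\Psi_j)$ and $L(\prod\Psi_j)$ have equal multiplicities on every $\mathbb N\Sigma$. So the product is simple. ∎

## 7. Proof of Theorem 4

Let $\mathfrak g=\mathfrak{sl}_6$. Make $\mathcal V$ into a quiver, as in [HL], with arrows
$$(i,a)\to(i,aq^{-2}),\qquad (i,a)\to(i\pm1,aq).$$
Identify a finite set $\pi$ of vertices with the sum of its elements. Then
$$p_{\psi A^{-\pi}}(v)=p_\psi(v)+\#\{w\in\pi:w\to v\}-\#\{w\in\pi:v\to w\}.\tag{7.1}$$

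### Local operators

We use the $\ell$-root operators of [Y]. At $v=(i,a)$ put $z=a(1+y_v)$. By (P1), there are operators $e_v[g]$ and $f_v[g]$, depending linearly on a finite jet of $g\in\mathbb C[[y_v]]$, such that
$$x^+_{i,n}=\sum_ae_{(i,a)}[z^n],\qquad x^-_{i,n}=\sum_af_{(i,a)}[z^n].$$
The Drinfeld relations give
$$[e_v[h],f_w[g]]=\frac{\delta_{vw}}{q-q^{-1}}\operatorname{Res}_{z=a}hg\,\phi_i(1/z)\frac{dz}z,\qquad \phi_j(u)f_v[g]=f_v\Big[\frac{g}{(A_{i,z})_j(u)}\Big]\phi_j(u).\tag{7.2}$$

For an ordering $\sigma$ of a set $\pi$, let $f_\sigma[g]$ apply the $f_v$ in that order, where $g\in\mathbb C[[y_v:v\in\pi]]$. An arrow inside $\pi$ is *backward* if its head comes first in $\sigma$. Let $b(\sigma)$ be the number of backward arrows.

The quadratic relation
$$(z-q^{-B_{ij}}z')\,x_i^-x_j^-=(q^{-B_{ij}}z-z')\,x_j^-x_i^-,$$
in which $z,z'$ shift the modes of $x_i^-,x_j^-$, has two consequences. Swapping consecutive vertices not joined by an arrow multiplies $g$ by a unit. Swapping the consecutive ends of a backward arrow replaces $g$ by a series with zero constant term.

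Associate to $\sigma$ the partial order generated by "joined by an arrow and earlier". Orderings with the same partial order differ by swaps of the first kind. If a backward arrow is a covering relation, its ends can be made consecutive and then swapped, which lowers $b(\sigma)$. Call $\sigma$ *reduced* if no backward arrow is a covering relation. In a reduced ordering, each backward arrow lies on an oriented cycle whose other arrows are forward.

Now let $L=L(\psi)$ be simple. Apply the $e_v$ to $f_\sigma[g]\omega_L$ in the reverse of an ordering $\tau$, and use (7.2). A pair of vertices contributes a factor exactly when it occurs in the same order in $\sigma$ and $\tau$. It follows that $f_\sigma[g]\omega_L=0$ if and only if
$$\operatorname{Res}\ hg\prod_{v\in\pi}y_v^{-p_\psi(v)}\prod_{v\to w\text{ in }\pi}(y_w-y_v)^{\epsilon_{vw}-1}=0\tag{7.3}$$
for all $\tau$ and all power series $h$. Here $\epsilon_{vw}\in\{0,1,2\}$ counts in how many of $\sigma,\tau$ the arrow is backward. Negative powers are expanded in $y_v/y_w$, units are absorbed into $h$, and $\operatorname{Res}$ is the coefficient of $\prod y_v^{-1}$. We draw two conclusions.

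**(F1)** If $\pi\in S(L)$, then for some $\sigma,\tau$,
$$|\pi|-p_\psi(\pi)+b(\sigma)+b(\tau)\le\#\{\text{arrows inside }\pi\}.$$
This follows by comparing total degrees in (7.3).

**(F2)** Suppose $p_{\psi A^{-\pi'}}(v)=1$ for each $v\in\pi$, where $\pi'$ is the set preceding $v$ in $\sigma$. Then $\pi\in S(L)$. Indeed, take $\tau=\sigma$ and compute the residues in the order $\sigma$. Each pole is simple, so the result is $\pm h(0)g(0)$.

**Lemma 7.1.** *Let $L=L(\psi)$ and $E\subset\Gamma\subset\mathcal V$, with $E$ finite and without oriented cycles. Call a subset of $E$ an ideal if it is closed under predecessors in $E$. Suppose that, for every ideal $\pi$ and every $v\in\Gamma$, the number $p_{\psi A^{-\pi}}(v)$ equals $1$ if $\pi\triangle\{v\}$ is an ideal, and is at most $0$ otherwise. Then $S(L)\cap\mathbb N\Gamma$ is the set of ideals.*

*The same holds for $Q(L)$, with all arrows reversed and $\psi^{-1}A^\pi$ in place of $\psi A^{-\pi}$.*

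*Proof.* Let $\pi$ be an ideal and $\sigma$ an ordering of it with $b(\sigma)=0$. The vectors $f_\sigma[g]\omega_L$ span $L[\pi]$. For any $\tau$, the integrand in (7.3) is a polynomial multiple of that for $\tau=\sigma$. By (F2), $L[\pi]$ is a line and $f_\sigma[g]\omega_L$ depends only on $g(0)$.

Let $d\in S(L)\cap\mathbb N\Gamma$ be a non-ideal of minimal size. Then $d=\pi+v$ for an ideal $\pi$, and there is a nonzero $\xi\in f_v[g]L[\pi]$ for some $g$.

For $w\neq v$, the element $d-w$ is not an ideal, since otherwise $d$ would be a union of two ideals. So $e_w[h]\xi=0$.

If $\pi\triangle\{v\}$ is not an ideal, then $e_v[h]$ kills $L[\pi]$ and $\psi A^{-\pi}$ has no pole at $v$. So $e_v[h]\xi=0$ by (7.2).

Otherwise $\pi-v$ is an ideal, and $\xi=f_v[g]f_v[1]\eta$ with $\eta\in L[\pi-v]$. Then $e_v[h]\xi=h(0)g(0)(c+c')f_v[1]\eta$, where $c,c'$ are the residues in (7.2) on $L[\pi]$ and $L[\pi-v]$. They cancel, because $(A_{i,a})_i(a^{-1})=-1$.

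Thus $\xi$ is killed by all raising operators, contradicting simplicity. The second statement follows by exchanging the roles of $e$ and $f$ in $L^*$. ∎

### The modules $M$ and $X$

Write $(i,l)$ for $(i,q^l)$. Let $D$ consist of the twelve vertices
$$r=(4,0),\quad s=(3,1),\quad t=(3,-1),$$
$$a_1=(2,2),\quad a_2=(1,1),\quad a_3=(1,-1),\quad a_4=(2,-2),$$
$$c_1=(2,-4),\quad c_2=(3,-5),\quad c_3=(4,-4),\quad c_4=(5,-3),\quad c_5=(5,-1).$$
The arrows inside $D$ are those of the triangle $r\to s\to t\to r$ and of the spanning tree $\mathsf T$:
$$s\to a_1\leftarrow a_2\to a_3\leftarrow a_4\to t,\qquad a_4\to c_1\leftarrow c_2\to c_3\to c_4\leftarrow c_5\to r.$$
The triangle is the only oriented cycle. So the reduced orderings of $D$ have all tree arrows forward, and are of *type* $rst$, $str$ or $trs$, according to the order of these three vertices. Reduced orderings of the same type have the same partial order.

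Let $H=\{s,a_1,a_2,a_3,a_4,t\}$ be the hexagon. Put $E=H\cup\{c_1\}$ and $\mathsf G=\mathsf T\cup\{r\to s\}$. Fix a window $\Omega$ whose interior $\Sigma$ contains $D$. By Lemma 6.1(a), choose simple modules $M,X$ whose highest $\ell$-weights are $\Omega$-monomials, such that:

- $p_M(v)=1-\#\{\text{arrows of }\mathsf G\text{ ending at }v\}$ for $v\in D$;
- $p_X$ is $1$ at $s,a_2,a_4$, is $-1$ at $t,a_1,a_3$, is $0$ on $D\setminus H$, and is $3$ on $\Sigma\setminus D$.

Formula (7.1) verifies the hypotheses of Lemma 7.1 for $X$, with the pair $E\subset D$ for $S$ and the pair $H\subset\Sigma$ for $Q$. At the vertex $r$, the pole order is at most $0$ because of the arrow $s\to t$. We obtain:

**(X1)** $S(X)\cap\mathbb ND$ consists of the subsets of $E$ closed under predecessors in $E$.

**(X2)** $Q(X)\cap\mathbb N\Sigma$ consists of the subsets of $H$ closed under successors in $H$.

We need three facts about $M$.

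**(M1)** *Both $D$ and $D\setminus E$ lie in $S(M)$.* Apply (F2) to a reduced ordering of type $rst$ that begins with $D\setminus E$.

**(M2)** *If an ordering $\sigma$ of a subset of $D$ contains $s$, not preceded by $r$, then $f_\sigma[g]\omega_M=0$.* Indeed, $p_M(s)=0$, and $r$ is the only predecessor of $s$ in $D$. So for the initial segment ending at $s$, the integrand in (7.3) is regular in $y_s$.

**(M3)** *If a subset $\pi\subset D$ lies in $S(M)$, then $\pi\setminus\{r\}$ is closed under predecessors in $\mathsf T$.*

To prove this, let $\mu$ be the number of arrows of $\mathsf G$ entering $\pi$ from outside. By (F1), $\mu+b(\sigma)+b(\tau)$ is at most the number of the arrows $s\to t$ and $t\to r$ that lie inside $\pi$. There are three cases.

- If neither arrow lies inside $\pi$, then $\mu=0$.
- If $s,t\in\pi$, then $r\in\pi$ by (M2). Every ordering then has a backward arrow, so again $\mu=0$.
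- If $t,r\in\pi$ and $s\notin\pi$, then no arrow inside $\pi$ starts at $r$. The swaps above move $r$ to the end of any ordering. So $\pi\setminus\{r\}\in S(M)$, and the first case applies.

**The module $N=M\otimes X$ is cyclic.** By Lemmas 3.1 and 6.1(b) and (X2), an obstruction is a nonempty subset of $H$ closed under successors. By (M3) it is also closed under predecessors in the path $\mathsf T|_H$. So it equals $H$, contradicting (M2).

### A functional on $N[D]$

Let $K$ be the kernel of the map $\rho:N\to M$ from (5.1). Since $p_X(D)=0$, Lemma 4.1 shows that $T(1)$ is invertible on $M[D]$. Therefore
$$N[D]=(M[D]\otimes\omega_X)\oplus(K\cap N[D])$$
as $U^0$-modules. The first summand is nonzero by (M1). The second is nonzero because $D=(D\setminus E)+E$ gives $\dim N[D]>\dim M[D]$. So $N[D]$ has two linearly independent $U^0$-eigenfunctionals.

Let $\lambda$ be any such eigenfunctional. The algebra $U^0$ acts on $f_\sigma[g]\omega_N$ by multiplying $g$ by the power sums of the variables $z_v$ belonging to each Dynkin node. As the vertices of $D$ are distinct, these power sums provide local coordinates. Hence
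$$\lambda(f_\sigma[g]\omega_N)=g(0)\lambda_\sigma$$
for scalars $\lambda_\sigma$. These vanish for non-reduced $\sigma$. For reduced orderings of one type, they differ by nonzero factors independent of $\lambda$.

We can thus **choose $\lambda\neq0$ vanishing on type $rst$**.

This $\lambda$ does not vanish on type $str$. To see this, take an ordering with all tree arrows forward and with $r,s,t$ consecutive. The cubic Serre relation for the nodes $3,3,4$ gives a linear relation among the six permutations of these three vertices. Its coefficients are $1$ and $-(q+q^{-1})$, all nonzero. Three of the permutations are non-reduced. So if $\lambda$ vanished on two types, it would vanish on the third, and hence on all of $N[D]$.

### The module $Y$

Let $\Gamma$ be a finite set of vertices with $S(N)\subset\mathbb N\Gamma$. Then $\mathbb N\Gamma$ also contains $S(M)$ and $S(X)$. By Lemma 6.1(a), choose a simple module $Z$ such that $p_Z$ is positive on $\Gamma$ and exceeds there all pole orders of the $x_i^+(u)$ on $N$. Lemma 7.1 with $E=\emptyset$ gives $Q(Z)\cap\mathbb N\Gamma=\{0\}$.

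Put $W=Z^*\otimes N$. By (P2), the map $y\mapsto\omega_Z^*\otimes y$ is $U^-$-linear. Its image $W_\Gamma$ is the sum of the $\ell$-weight spaces with $\ell$-weights in $\psi_Z^{-1}\psi_NA^{\mathbb Z\Gamma}$. Moreover,
$$x_i^+(u)(\omega_Z^*\otimes y)=x_i^+(u)\omega_Z^*\otimes y+\psi_{Z,i}(u)^{-1}\,\omega_Z^*\otimes x_i^+(u)y$$
has no pole at a vertex of $\Gamma$. So $e_v[h]W_\Gamma=0$ for $v\in\Gamma$.

View $\lambda$ as a functional on $\omega_Z^*\otimes N[D]$, and extend it by zero on the other $\ell$-weight spaces of $W$. Then $\lambda\circ e_v[h]=0$ for every $v$. For $v\in\Gamma$ this follows from the previous paragraph. For $v\notin\Gamma$ it holds because $\psi_Z^{-1}\psi_NA^{-D-v}$ is not an $\ell$-weight of $W$.

Define $Y$ by
$$Y^*=W/\{w:\lambda(Uw)=0\}.$$
Since $\lambda(Uw)=\lambda(U^-w)$, the module $Y^*$ has a one-dimensional lowest weight space, contained in every nonzero submodule. So $Y$ is cyclic, and $\psi_Y=\psi_Z\psi_N^{-1}A^D$.

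For $d\in\mathbb N\Gamma$, the space $Y^*[d]$ is the image of $\omega_Z^*\otimes N[D-d]$. It is nonzero only if $d$ is a final segment of an ordering $\sigma$ with $\lambda_\sigma\neq0$. Such orderings have type $str$ or $trs$, so:

**(Y)** Every $d\in Q(Y)\cap\mathbb N\Gamma$ is a subset of $D$ closed under successors in $\mathsf T\cup\{t\to r\}$.

### Conclusion

**$X\otimes Y$ is cyclic.** By (X1) and (Y), an obstruction is a nonempty subset of $E$ closed in both directions in the tree $\mathsf T|_E$. So it equals $E$. But $E$ contains $t$ and not $r$, contradicting (Y).

**$M\otimes Y$ is cyclic.** Let $d$ be an obstruction. By (M3) and (Y), $d\setminus\{r\}$ is closed in both directions in the tree $\mathsf T\setminus\{r\}$. Using the arrow $t\to r$ as well, we get $d=\{r\}$ or $d=D$.

The first case is excluded by (F1), since $p_M(r)=0$. In the second case, Lemma 3.1(b) gives a $U^-$-linear map $M\to Y^*$ sending $\omega_M$ to a nonzero multiple of the class of $\omega_Z^*\otimes\omega_N$. For a reduced $\sigma$ of type $str$, the operator $f_\sigma[1]$ does not kill that class. It kills $\omega_M$ by (M2), a contradiction.

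**$M\otimes X\otimes Y$ is not cyclic.** By adjunction, the quotient map $Z^*\otimes N\to Y^*$ gives a nonzero module map $N\otimes Y\to Z$. Since $\psi_Z=\psi_N\psi_YA^{-D}$, this map kills the highest vector of $N\otimes Y$. ∎
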